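\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Phase structure and global instability of Born-Infeld-anti-de Sitter black holes in the grand canonical ensemble}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

{\small
We determine the grand canonical phase diagram of spherical Born-Infeld-AdS black holes analytically, for every $D\ge4$ and every value of the Born-Infeld parameter. In $D=4$ the known jump in the free energy is traced to an omitted limiting state, the Born-Infeld geon. Including it replaces the jump by a first order transition. In $D\geq5$ there is no Hawking-Page transition at any non-zero potential. There is instead one line of small/large black hole transitions, which ends at a unique critical point. We then drop spherical symmetry and show that none of these black holes is globally stable. For every temperature and every non-zero potential we construct smooth solutions of the source-free constraint equations with $N$ horizons, on which $M-TS-\Phi Q$ tends to $-\infty$ at least as fast as $-N^{(D-3)/(2D-5)}$. The same construction lowers the free energy of every non-extreme charged black hole by an arbitrarily small change in its exterior, and carries any given charge at an arbitrarily small cost in mass.
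}

\section{Introduction}

At high temperature a large black hole has lower free energy than thermal AdS space \cite{page}, and the dual field theory sees this as deconfinement \cite{witten}. For Reissner-Nordstrom-AdS (RNAdS) black holes at fixed potential $\Phi$, the transition persists up to a threshold in $\Phi$. Above the threshold the black hole dominates at all temperatures \cite{empa}.

Born-Infeld electrodynamics \cite{born} bounds the electric field by a constant $b$. Its black holes in AdS space (BIAdS) were given in \cite{fer1,dey,cai}. Fernando \cite{source} studied them at fixed $\Phi$ in $D=4$. Plots of the free energy showed a Hawking-Page transition at small $\Phi$, an ``energy gap'' at intermediate $\Phi$, and a single globally stable branch at large $\Phi$. The origin of the gap and the case $D=5$ were left open.

The Euclidean action was later computed in all dimensions \cite{olea}, and the ensemble with fixed charge was analyzed in \cite{guna,zou}. The closest work to ours is by Liang, Wang, Wu and Yang \cite{liang}. In $D=4$ they found the potential called $\Phi_c$ below, mapped four regions of parameter space numerically, and described the gap as a zeroth order transition. For black holes in a cavity they also considered states with zero horizon radius. In $D=5$ a Hawking-Page transition was located with an off-shell free energy in \cite{ban,yerra}. Critical points at fixed potential are known in other theories \cite{hendi,zou2}. All of these papers compare spherically symmetric states only.

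In this paper we prove the following for every finite $b$.
\begin{itemize}
\item In $D=4$ the four regions of \cite{liang} are the only ones, and they always occur in the same order. However, the infimum of the free energy over spherical black holes has no jump and always lies below the value for thermal AdS space.
\item In $D\ge5$ thermal AdS space never dominates when $\Phi\ne0$, even among smooth static solutions. The phase diagram is of van der Waals type.
\item Without spherical symmetry the free energy is unbounded below in every $D\geq 4$. Global stability in the sense of \cite{source,liang} therefore depends on the restriction placed on the competing states.
\end{itemize}
The last result rests on the known fact that small Born-Infeld black holes can have arbitrarily large charge-to-mass ratio (see \cite{hale}, and \cite{russo} for related theories). It has two precedents. Disconnected horizons can violate the charged Penrose inequality of Maxwell theory \cite{wy}, and matter far from the centre of AdS space can store angular momentum cheaply \cite{grey}.

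Section 2 describes the solutions and proves the inequality that controls their thermodynamics. Section 3 introduces the free energy, and section 4 derives the spherical phase diagrams. Section 5 treats states without symmetry. Section 6 contains the conclusions.

\section{Born-Infeld black holes in anti-de Sitter space}

Let $D=n+2$ with $n\ge2$. The action is
\begin{equation}
\frac1{16\pi G}\int d^Dx\sqrt{-g}\left[{\cal R}+\frac{n(n+1)}{l^2}+4b^2\left(1-\sqrt{1+\frac{F^{\mu\nu}F_{\mu\nu}}{2b^2}}\right)\right].
\end{equation}
We set $l=1$ and $4\pi G=\omega$, where $\omega$ is the area of the unit $n$-sphere. In $D=4$ this means $G=1$. An electric displacement of magnitude $x$ has energy density $H(x)/\omega$ and electric field $E(x)$, where
\begin{equation}
H(x)=b^2\left(\sqrt{1+x^2/b^2}-1\right),\qquad E=H'=\frac{x}{\sqrt{1+x^2/b^2}}\le\min(b,x).
\label{H}
\end{equation}
The static solution with mass $M$ and charge $Q$ is \cite{fer1,dey,cai}
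\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2,\qquad f=\frac{4\,[{\cal M}(r,Q)-M]}{n\,r^{n-1}},
\end{equation}
\begin{equation}
{\cal M}(r,Q)=\frac n4\left(r^{n-1}+r^{n+1}\right)+\int_r^\infty s^nH(Q/s^n)\,ds .
\label{mass}
\end{equation}
Until section 5, $r$ denotes the horizon radius. Then $M={\cal M}(r,Q)$ and the entropy is $S=\pi r^n$. As in \cite{source} we use the variable $x=Q/r^n$. The temperature $\partial M/\partial S$ and the potential $\partial M/\partial Q$ are given by
\begin{equation}
4\pi T=\frac{n-1}r+(n+1)r-\frac4n\,rH(x),\qquad \Phi=r\,y(x),\qquad y(x)=\int_1^\infty E(xs^{-n})\,ds .
\label{TPhi}
\end{equation}
By charge conjugation we may take $\Phi>0$.

At fixed $Q$, the function $r^2H(Q/r^n)=Qr^{2-n}H(x)/x$ decreases with $r$, so $r^{2-n}\partial_r{\cal M}$ increases. Hence a zero of $f$ with $T\ge0$ is always the outer horizon.

\subsection{Field energy as a function of the potential}

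Integration by parts in (\ref{TPhi}) gives
\begin{equation}
n\,x\,y'(x)=y+E .
\label{ode}
\end{equation}
Thus $y$ is increasing, and we can define $h$ by $h(y(x))=H(x)$. For small $x$ we have $y\sim x/(n-1)$. For large $x$, the substitution $s=(x/b)^{1/n}\tau$ gives $y=c_nb\,(x/b)^{1/n}-b+O(x^{-2})$. Therefore
\begin{equation}
h(y)=\frac{(y+b)^n}{c_n^n\,b^{n-2}}-b^2+o(1)\quad(y\to\infty),\qquad c_n=\int_0^\infty\frac{d\tau}{\sqrt{1+\tau^{2n}}} .
\label{hinf}
\end{equation}
In particular $c_2=\Gamma(1/4)^2/(4\sqrt\pi)$.

The phase structure is decided by the sign of $h'''$. Put
\[
\theta=x\frac d{dx},\qquad \nu=\frac1n,\qquad e=\frac{E^2}{b^2},\qquad P=y+E,\qquad \delta=\nu-\frac{(1-e)\,y}{P}.
\]
From (\ref{H}) and (\ref{ode}),
\[
\theta y=\nu P,\qquad \theta\ln E=1-e,\qquad \theta e=2e(1-e),\qquad \theta\ln P=1-e+\delta,
\]
\[
\theta\delta=(2\nu-\delta)e-(1-\nu)\delta-\delta^2 .
\]
Applying $d/dy=(n/P)\theta$ three times to $H$ gives
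\begin{equation}
h'=\frac{nxE}{P},\qquad h''=\frac{n^2xE}{P^2}(1-\delta),\qquad h'''=\frac{n^3xE}{P^3}\,\Pi,
\label{hder}
\end{equation}
where
\begin{equation}
\Pi=(e-2\delta)(1-\delta)-\theta\delta=(1-2\nu)e-(1+\nu)\delta+3\delta^2 .
\end{equation}

For $0<\sigma<1$ one has $\sigma E(x)\le E(\sigma x)\le\sigma x$. Hence $E\le(n-1)y\le x=E/\sqrt{1-e}$. The first inequality gives $y/P\ge\nu$. The second gives
\[
\frac{(1-e)y}{P}\le\frac{1-e}{1+(n-1)\sqrt{1-e}}<\nu .
\]
Together they show that
\begin{equation}
0<\delta\le\nu e<\nu .
\end{equation}
It follows from (\ref{hder}) that $h(0)=h'(0)=0$ and $h''(0)=(n-1)^2$, and that $yh'/h\to n$ as $y\to\infty$.

For $n=2$ we have $\Pi=-3\delta(\frac12-\delta)<0$. For $n\ge4$ we have $\Pi>(1-3\nu-\nu^2)e>0$. For $n=3$, substituting the expressions for $\theta e$ and $\theta\delta$ gives the identity
\begin{equation}
\theta\Pi=K\,\Pi+10\,\delta^2(1-3\delta),\qquad K=8\delta-2e-\tfrac23 .
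\end{equation}
The last term is positive, so $\Pi\exp(-\int_1^xK\,dx/x)$ is strictly increasing. It tends to zero as $x\to0$, because there $\Pi\to0$ and $K\to-\frac23$. Hence $\Pi>0$. We have proved that for all $y>0$,
\begin{equation}
h'''(y)<0\quad\text{if }D=4,\qquad\qquad h'''(y)>0\quad\text{if }D\ge5 .
\label{key}
\end{equation}

\section{Euclidean action and off-shell free energy}

In the grand canonical ensemble the Euclidean action of a static solution, relative to thermal AdS space, is $F/T$ with \cite{source,olea}
\begin{equation}
F=M-TS-\Phi Q .
\label{F}
\end{equation}
As in \cite{york,ban}, we now regard $T$ and $\Phi$ as properties of the reservoir. Then (\ref{F}) is also defined for states out of equilibrium, and a globally stable state is one that minimizes it. Thermal AdS space has $F=0$.

For spherical black holes, $F$ is a function of $r$ and $Q$. It is strictly convex in $Q$, with its minimum where $\Phi=r\,y(Q/r^n)$. Let $F(r)$ be this minimum. The minimizing charge increases with $r$, since $\int_r^\infty E(Q/s^n)ds$ decreases in $r$ and increases in $Q$. By the first law,
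\begin{equation}
F'(r)=n\pi r^{n-1}\,[T_\Phi(r)-T],
\label{dF}
\end{equation}
where
\begin{equation}
4\pi T_\Phi(r)=\frac{n-1}r+(n+1)r-\frac4n\,r\,h(\Phi/r)
\label{T}
\end{equation}
gives the Hawking temperature at fixed potential. The critical points of $F(r)$ are the equilibrium black holes, and $F(r)\to\infty$ as $r\to\infty$.

As $r\to0$ the charge does not vanish. By the large $x$ form of $y(x)$, it tends to $Q_g=\Phi^n/(c_n^nb^{n-1})$. The integral in (\ref{mass}) at $r=0$ is homogeneous of degree $(n+1)/n$ in $Q$, and its derivative at $Q_g$ is $\Phi$. It therefore equals $n\Phi Q_g/(n+1)$, and
\begin{equation}
F_g\equiv\lim_{r\to0}F(r)=-\frac{\Phi^{n+1}}{(n+1)\,c_n^n\,b^{n-1}}<0 .
\label{Fg}
\end{equation}
In Maxwell theory the same limit is thermal AdS space. Here it is a point charge whose mass consists entirely of field energy.

\section{Thermodynamics and Stability}

\subsection{Temperature}

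Differentiating (\ref{T}), with $y=\Phi/r$, gives
\begin{equation}
4\pi T_\Phi'(r)=y^2\left[\Psi(y)-\frac{n-1}{\Phi^2}\right],\qquad \Psi(y)=\frac{n+1+\frac4n(yh'-h)}{y^2},
\label{dT}
\end{equation}
and $\partial_\Phi T_\Phi(r)=-h'/(n\pi)<0$. The function $\Psi$ does not depend on $\Phi$ and diverges at $y=0$. It satisfies
\begin{equation}
y^3\Psi'=\frac4n\left(y^2h''-2yh'+2h\right)-2(n+1),\qquad (y^3\Psi')'=\frac4n\,y^2h''' .
\end{equation}
Define $\Phi_c$ by $(n-1)/\Phi_c^2=\inf\Psi$.

In $D=4$, (\ref{key}) gives $\Psi'<0$, and (\ref{hinf}) gives $\Psi(\infty)=2/c_2^2$. Thus $\Phi_c=c_2/\sqrt2\approx1.311$, the value found in \cite{liang}. For small $r$,
\begin{equation}
4\pi T_\Phi(r)=\frac{1-\Phi^2/\Phi_c^2}{r}-\frac{4b\Phi}{c_2^2}+O(r).
\label{small}
\end{equation}
If $\Phi\geq\Phi_c$, then $T_\Phi$ increases strictly from negative values to $+\infty$. If $\Phi<\Phi_c$, it tends to $+\infty$ at both ends and has exactly one critical point $r_m$, a non-degenerate minimum.

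The minimum value $T_{min}(\Phi)$ is continuous and strictly decreasing. It is positive for $\Phi\le1$, because (\ref{key}) implies $h<y^2/2$. It is negative near $\Phi_c$, because $T_{\Phi_c}(r)<0$ for small $r$. So it vanishes at exactly one potential $\Phi_2\in(1,\Phi_c)$.

In $D\ge5$, $\Psi$ also diverges at infinity, and $y^3\Psi'$ has positive derivative. Hence $\Psi$ has a single critical point $y_c$, a non-degenerate minimum, and
\begin{equation}
\left(y^2h''-2yh'+2h\right)_{y=y_c}=\frac{n(n+1)}2,\qquad \Phi_c^2=\frac{n(n-1)}{2h''(y_c)}<\frac{n}{2(n-1)} .
\label{crit}
\end{equation}
The last number is the square of the RNAdS threshold. By (\ref{hinf}), $T_\Phi$ runs from $-\infty$ to $+\infty$ for every $\Phi>0$. It is strictly increasing if $\Phi\ge\Phi_c$. If $\Phi<\Phi_c$ it has exactly two critical points, a maximum at $r_1$ and a minimum at $r_2>r_1$.

At any critical point, (\ref{T}) and (\ref{dT}) give
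\begin{equation}
4\pi T_\Phi=r\left[2(n+1)+\frac4n(yh'-2h)\right]>0 .
\label{Tpos}
\end{equation}
The sign follows because $yh'-2h$ and its first derivative vanish at $y=0$, while its second derivative is $yh'''>0$. In particular $T_\Phi$ has exactly one zero. We write $r_c=\Phi_c/y_c$ and $T_c=T_{\Phi_c}(r_c)>0$.

\subsection{Local Stability}

The specific heat is $C_\Phi=n\pi r^{n-1}T_\Phi/T_\Phi'$. Since $\partial_Q^2{\cal M}>0$, the Hessian of $M(S,Q)$ is positive definite exactly when $T_\Phi'>0$. We call such a branch stable. The previous subsection gives the complete list of branches.

\medskip\noindent In $D=4$:
\begin{itemize}
\item For $\Phi\leq\Phi_2$, an unstable small branch and a stable large branch meet at $T_{min}\geq0$.
\item For $\Phi_2<\Phi<\Phi_c$, both branches exist at all $T\ge0$, and they end on two different extreme black holes.
\item For $\Phi\ge\Phi_c$, only the stable branch exists, and it ends on an extreme black hole.
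\end{itemize}
In $D\ge5$ there is exactly one extreme black hole for each $\Phi>0$, and:
\begin{itemize}
\item For $\Phi<\Phi_c$, there are a stable small branch, an unstable intermediate branch and a stable large branch.
\item For $\Phi\ge\Phi_c$, there is one black hole at each $T\geq0$. It is stable, except that $C_\Phi$ diverges at $(\Phi_c,T_c)$.
\end{itemize}

\subsection{Gibbs Free Energy and Phase Transitions in $D=4$}

We first compare the static black holes with thermal AdS space. Let $F_{on}(r,\Phi)$ be $F(r)$ evaluated at $T=T_\Phi(r)$. Then $\partial_rF_{on}=-ST_\Phi'$, so $F_{on}$ decreases to $-\infty$ along the stable branch. At the turning point,
\[
\frac{d}{d\Phi}F_{on}(r_m,\Phi)=-Q-S\,\partial_\Phi T_\Phi=-\frac{Qy}{P}<0 .
\]
As $\Phi\to0$, $F_{on}(r_m,\Phi)$ tends to the Schwarzschild-AdS value $(r-r^3)/4$ at $r=1/\sqrt3$, which is positive.

Next consider an extreme black hole, for which $2r^2H=1+3r^2$. Integrating (\ref{mass}) by parts gives $F_{on}=(r-r^3xy)/3$. Also $xy\ge2H$, since $d(xy)/dx=(3y+E)/2\ge2E$. Hence $F_{on}\le-r^3<0$. It follows that $F_{on}(r_m,\Phi)$ changes sign at exactly one potential $\Phi_1\in(0,\Phi_2)$, and that $F_{on}<0$ on the whole stable branch for every $\Phi>\Phi_1$.

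We now minimize $F$. By (\ref{dF}),
\begin{equation}
F(r)-F_g=\pi r^2\,[\,\overline T_\Phi(r)-T\,],\qquad \overline T_\Phi(r)=\frac2{r^2}\int_0^rs\,T_\Phi(s)\,ds .
\end{equation}
For $\Phi<\Phi_c$ the average $\overline T_\Phi$ tends to $+\infty$ at both ends. It therefore has a minimum value $T_*(\Phi)>T_{min}(\Phi)$, which is continuous and strictly decreasing in $\Phi$. At $\Phi=0$ we have $\overline T_0=(r+1/r)/2\pi$, so $T_*=1/\pi$. Near $\Phi_c$, $T_*$ is negative, since (\ref{small}) gives $\overline T_{\Phi_c}(r)<0$ for small $r$. So $T_*$ vanishes at exactly one potential $\Phi_3\in(\Phi_2,\Phi_c)$.

If $T<T_*$, then $F(r)>F_g$ for all $r$. If $T\ge T_*$, the infimum is attained, necessarily at the only local minimum, which is the stable black hole. For $\Phi\ge\Phi_c$ the stable black hole is the minimum directly by (\ref{dF}). This proves the following.

\medskip\noindent{\bf Result 1.} {\it In $D=4$, for every $b$, there are potentials $0<\Phi_1<\Phi_2<\Phi_3<\Phi_c$ with these properties.

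(i) For $\Phi<\Phi_1$ the stable branch crosses $F=0$ exactly once. For $\Phi_1<\Phi<\Phi_2$ it begins at $T_{min}>0$ with $F<0$. For $\Phi\ge\Phi_2$ it has $F<0$ at all $T\geq0$.

(ii) For $0<\Phi<\Phi_3$ and $T<T_*(\Phi)$, the infimum of $F$ over spherical black holes is $F_g=-\Phi^3/(3c_2^2b)$, and it is approached only as $r\to0$. At all other $\Phi>0$, $T\ge0$ it is attained by the stable black hole. The line $T_*(\Phi)$ falls strictly from the Hawking-Page temperature $1/\pi$ to zero at $\Phi_3$. Across it the infimum is continuous and the entropy jumps.}
\medskip

Part (i) and section 4.2 establish the four regions observed in \cite{liang}. Part (ii) explains the gap. The state at $r\to0$ has $f(0)=1-2bQ_g=1-\Phi^2/\Phi_c^2>0$, and it is the AdS version of the horizonless geon of \cite{hoff,demia}. It is singular at the centre, so a list of smooth Euclidean solutions omits it. But black holes with regular horizons come arbitrarily close to its free energy. The jump appears only when $F=0$ is used in place of $F_g$.

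\subsection{Gibbs Free Energy and Phase Transitions in $D\ge5$}

Here $T_\Phi\to-\infty$ as $r\to0$, so $F(r)$ starts by decreasing from $F_g$. Its minimum is therefore attained at some $r>0$ with $T_\Phi(r)=T$. This is a regular black hole with $F<F_g<0$.

Let $\Phi<\Phi_c$ and $T_\Phi(r_2)<T<T_\Phi(r_1)$. Then $F(r)$ has two local minima, the small and the large black hole. Let $\Delta$ denote the value of a quantity on the large one minus its value on the small one. By (\ref{dF}), $\Delta F$ is positive at the lower end of the temperature interval and negative at the upper end. Moreover
\[
\partial_T\Delta F=-\Delta S<0,\qquad \partial_\Phi\Delta F=-\Delta Q<0 .
\]
So there is exactly one coexistence temperature $T_*(\Phi)$. It is positive by (\ref{Tpos}), and $dT_*/d\Phi=-\Delta Q/\Delta S<0$.

As $\Phi\to\Phi_c$, both $r_1$ and $r_2$ tend to $r_c$, so $T_*\to T_c$. At this point $T_\Phi'=T_\Phi''=0$ and $T_\Phi'''>0$, because the minimum of $\Psi$ is non-degenerate.

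As $\Phi\to0$, $F(r)$ increases to $\frac n4(r^{n-1}+r^{n+1})-\pi Tr^n$. The difference is at most $\Phi Q(r)$, so the convergence is uniform on bounded intervals and the minimizers converge. The limiting function has its unique minimum at $r=0$ if $T<n/2\pi$, and at some $r>1$ if $T>n/2\pi$. For small $\Phi$ we have $T_\Phi'(\frac12)<0$, so $r_1<\frac12<r_2$. Hence the minimizer is the small black hole in the first case and the large one in the second. This gives $T_*\to n/2\pi$.

\medskip\noindent{\bf Result 2.} {\it In $D\ge5$, for every $b$, every $\Phi>0$ and every $T\ge0$, some static black hole has lower free energy than thermal AdS space. The spherical phase diagram has exactly one transition line. It separates small from large black holes and is of first order. It falls strictly from $T=n/2\pi$ at $\Phi\to0$ to a unique critical point of mean field type, given by (\ref{crit}) and (\ref{Tpos}).}
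\medskip

The large branch can still cross $F=0$, and this is the point located in \cite{ban,yerra}. At that point the small stable black hole has lower free energy than both competitors.

\section{Global stability without spherical symmetry}

\subsection{Initial data}

We now allow any time-symmetric, purely electric state on ${\mathbb R}^{n+1}$ with finitely many disjoint balls removed. Such a state consists of a smooth metric $g$ and an $n$-form $\alpha$, the Hodge dual of the displacement field. The momentum constraint holds trivially. The remaining constraints are
\begin{equation}
d\alpha=0,\qquad {\cal R}_g+n(n+1)=4H(|\alpha|_g).
\label{con}
\end{equation}
The boundary spheres are required to be minimal, and we call them horizons. At infinity we require $|\alpha|=O(r^{-n})$. We also require the difference $k$ between $g$ and the hyperbolic metric to be $O(r^{-n-1})$ in the $C^2$ H\"older norm on unit balls. From here on $r$ is the radial coordinate.

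The charge is $Q=\omega^{-1}\oint\alpha$. The mass is \cite{ch}
\begin{equation}
M=\frac1{4\omega}\lim_{r\to\infty}\oint\left[V(\nabla^jk_{ij}-\nabla_i{\rm tr}\,k)+{\rm tr}\,k\,\nabla_iV-k_{ij}\nabla^jV\right]dS^i,
\label{CH}
\end{equation}
where $V=\sqrt{1+r^2}$ and all operations use the hyperbolic metric. For the entropy we take $S=A/4G$, where $A$ is the infimum of the areas of surfaces enclosing all the horizons. Using the area of the boundary or of the outermost minimal surface instead could only increase $S$. Our upper bounds on $F$ therefore hold for those choices too.

Fix a non-extreme static black hole with horizon radius $r_+$, mass $M_0$, entropy $S_0$ and charge $Q_0\ge0$. Its data are
\[
g_0=\frac{dr^2}f+r^2d\Omega_n^2,\qquad \alpha_0=Q_0\,{\rm vol}_{S^n}.
\]
We shall add $N$ small horizons of total charge $q$ on the sphere $r=R$, assuming
\begin{equation}
R\ge R_0,\qquad N\ge R^n,\qquad 0<q\le\delta_0R^n .
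\label{range}
\end{equation}
Here $R_0$ is large and $\delta_0$ is small. These two numbers, and all constants $C$ below, depend only on $n$, $b$, $r_+$ and $Q_0$.

\subsection{The electric field}

Fix a small constant $\gamma=\gamma(n)$ such that, for every $N$, the unit sphere contains $N$ disjoint caps of radius $2\gamma N^{-1/n}$. Let $p_i$ be the points on $r=R$ in the directions of their centres. We use three lengths,
\begin{equation}
\eta=\gamma RN^{-1/n},\qquad \lambda=(q/N)^{1/n},\qquad \epsilon=\lambda^{(n+1)/(n-1)} .
\end{equation}
They measure the spacing of the new holes, the size of the non-linear region around each, and the radius of each horizon. By (\ref{range}), $\eta\le\gamma$ and $\lambda/\eta\le\delta_0^{1/n}/\gamma$. So $\epsilon<\lambda<\eta/2$ when $\delta_0$ is small.

Let $\rho_i$ be the $g_0$-distance from $p_i$, and let $t$ be the signed distance from the sphere $r=R$, increasing outwards. Over the $i$-th cap, let $z\in{\mathbb R}^n$ be $R$ times positively oriented normal coordinates on the unit sphere. In the region $|z|<2\eta$, $|t|\le2\eta$, the metric $g_0$ is uniformly comparable to $dt^2+dz^2$. This region contains the ball $\rho_i\le\eta$. For large $R_0$, $g_0$ is close to the hyperbolic metric on that ball and has negative curvature there. Hence
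\begin{equation}
n/\rho_i\le\Delta\rho_i\le n/\rho_i+C\rho_i ,
\label{lap}
\end{equation}
where $\Delta$ now denotes the Laplacian of $g_0$. We remove the balls $\rho_i<\epsilon$.

Choose a smooth function $\varphi\ge0$ with integral one and compact support in the unit ball of ${\mathbb R}^n$. Choose a smooth non-decreasing function $\zeta$ with $\zeta(s)=s$ for $s\le\frac12$ and $\zeta(s)=1$ for $s\ge1$. Over the $i$-th cap define
\begin{equation}
\alpha_i=\omega\lambda^n\varphi(Y)\,dY^1\wedge\dots\wedge dY^n,\qquad Y=\frac{z}{\eta\,\zeta(t/\eta)}\qquad(t>0),
\end{equation}
and set $\alpha_i=0$ elsewhere. This form is smooth away from $p_i$. It is closed, being the pull-back of a top form on ${\mathbb R}^n$. It describes a charge $q/N$ whose flux leaves $p_i$ in a cone and continues to infinity along a radial tube. The supports of the $\alpha_i$ are disjoint.

On the support with $t\le\eta$ we have $|dY|\le C/t$ and $\rho_i\le Ct$. For $t\geq\eta$ we have $Y=z/\eta$ and $|dz|\le CR/r$. Therefore
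\begin{equation}
|\alpha_i|\le C(\lambda/\rho_i)^n\quad(t\le\eta),\qquad |\alpha_i|\le Cq/r^n\quad(t\ge\eta).
\end{equation}
Norms without a subscript refer to $g_0$.

Put $\alpha=\alpha_0+\sum_{i=1}^N\alpha_i$. It has charge $Q_0+q$. The radial flux of every $\alpha_i$ points outwards, so $\langle\alpha_0,\alpha_i\rangle\ge0$, and hence
\[
X\equiv H(|\alpha|)-H(|\alpha_0|)\ge0 .
\]
The function $X$ vanishes outside the supports of $\alpha_1,\dots,\alpha_N$. On the $i$-th support, (\ref{H}) gives $X\le\min\{b|\alpha_i|,\,|\alpha_0||\alpha_i|+\frac12|\alpha_i|^2\}$. Consequently
\begin{equation}
4X\le W(\rho_i)\quad(t\le\eta),\qquad 4X\le Cq(Q_0+q)\,r^{-2n}\quad(t\ge\eta),
\label{X}
\end{equation}
where
\[
W(\rho)=C\left(\frac\lambda\rho\right)^n\left[\min\left\{1,\left(\frac\lambda\rho\right)^n\right\}+\frac{Q_0}{R^n}\right].
\]
This is the step that uses the Born-Infeld bound $E\le b$. It makes $\rho^nW$ integrable at $\rho=0$.

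\subsection{Solving the constraint}

We use the conformal method with a minimal boundary \cite{maxwell,khuri}. Put $g=u^{4/(n-1)}g_0$, $a=4n/(n-1)$ and $p=(n+3)/(n-1)$. Then (\ref{con}) and the horizon condition become
\begin{equation}
-a\Delta u+n(n+1)(u^p-u)=4u^pH\left(u^{-2n/(n-1)}|\alpha|\right)-4uH(|\alpha_0|),
\label{lich}
\end{equation}
\begin{equation}
\partial_tu=0\ \text{ on } r=r_+,\qquad -\partial_{\rho_i}u=\frac{n-1}{2n}(\Delta\rho_i)\,u\ \text{ on }\rho_i=\epsilon .
\label{bc}
\end{equation}
Since $X\ge0$ and $\Delta\rho_i>0$, the constant $u=1$ is a subsolution.

For $u\ge1$, convexity of $H$ and the inequality $p-2n/(n-1)\le1$ bound the right side of (\ref{lich}) by $4uX$. Also $n(n+1)(u^p-u)\ge a(n+1)(u-1)$, and $a>4$. So a function $\bar u$ is a supersolution of (\ref{lich}) provided that
\begin{equation}
1\le\bar u\le\tfrac72,\qquad L(\bar u-1)\ge4X,\qquad\text{where } L=-\Delta+n+1 .
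\label{super}
\end{equation}
We construct one in the form $\bar u=1+\sum_iw(\rho_i)+v(t)$.

\medskip\noindent{\it The local term.} Let $\chi$ be a smooth non-increasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define
\begin{equation}
J(\rho)=2(n-1)\lambda^{n+1}+\int_0^\rho s^nW(s)\,ds,\qquad w(\rho)=\int_\rho^\infty\chi(s/\eta)\,\frac{J(s)}{s^n}\,ds .
\end{equation}
The integral in $J$ is at most $C\lambda^n\rho$, and $\epsilon^{n-1}=\lambda^{n+1}$. So for $\rho\geq\epsilon$ and small $\delta_0$,
\begin{equation}
0\le w\le2+C\lambda^n\int_\epsilon^1s^{1-n}ds\le2+C\lambda^{2/(n-1)}\ln(1/\lambda)\le\tfrac94 .
\label{w}
\end{equation}
Put $j=\lambda^{n+1}+Q_0R^{-n}\lambda^n\eta$. Because $2n>n+1$, we have $J(\eta)\le Cj$, and $W(\rho)\le Cj\eta^{-n-1}$ for $\rho\ge\eta/2$. Using $w'\le0$ and (\ref{lap}), we obtain on the ball $\rho=\rho_i\le\eta$
\begin{equation}
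Lw\ge\rho^{-n}\frac{d}{d\rho}\left[\chi(\rho/\eta)J(\rho)\right]\ge W(\rho)-Cj\eta^{-n-1}.
\end{equation}
Together with (\ref{X}), this gives a continuous function $\sigma(t)\ge0$ such that
\begin{equation}
4X-L\sum_iw(\rho_i)\le\sigma\le Cj\eta^{-n-1}\,{\bf 1}_{|t|\le2\eta}+Cq(Q_0+q)\,r^{-2n}\,{\bf 1}_{t\ge0}.
\label{sigma}
\end{equation}

\medskip\noindent{\it The radial term.} On radial functions,
\[
L=-\partial_t^2-\frac{n\sqrt f}{r}\,\partial_t+n+1,\qquad \frac{\sqrt f}r=1+O(r^{-2}).
\]
The solutions of the homogeneous equation therefore behave at infinity like $r$ or like $r^{-n-1}$. Let $U$ be the solution with $U=1$ and $\partial_tU=0$ at $r_+$. It is increasing, so $U/r$ tends to a positive constant. A second solution is
\[
Z=U\int_t^\infty\frac{dt}{r^nU^2},
\]
which is comparable to $r^{-n-1}$. Both have bounded logarithmic derivatives in $t$. As functions of $r$ they do not depend on $R$, $N$ or $q$. Set
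\begin{equation}
v=Z\int^t U\sigma r^n\,dt+U\int_t^\infty Z\sigma r^n\,dt,\qquad \mu=\int U\sigma r^n\,dt ,
\end{equation}
where the first integral starts at the horizon. Then $Lv=\sigma$, $v\geq0$ and $|\partial_tv|\le Cv$, and $\partial_tv=0$ at $r_+$.

Since $Z/U$ decreases, $v\le\mu Z$. For $t\le-2\eta$, $v$ is a multiple of the increasing function $U$. Hence
\begin{equation}
v\le C\mu\,\max(r,R)^{-n-1}.
\label{v}
\end{equation}
Using (\ref{sigma}), $(R/\eta)^n=N/\gamma^n$ and $N\lambda^n=q$, we find
\begin{equation}
\mu\le CRNj+\frac{Cq(Q_0+q)}{R^{n-1}}\le Cq\left[R\lambda+\frac{Q_0+q}{R^{n-1}}\right].
\label{mu}
\end{equation}
By (\ref{range}) this gives $v\le C\delta_0\le\frac14$. With (\ref{w}) and (\ref{sigma}), it follows that $\bar u$ satisfies (\ref{super}).

\medskip\noindent{\it The boundary conditions.} At $r_+$ we have $\partial_t\bar u=0$. On $\rho_i=\epsilon$,
\[
-\epsilon\,\partial_{\rho_i}\bar u\ge2(n-1)-C\epsilon,\qquad \epsilon\,\frac{n-1}{2n}(\Delta\rho_i)\,\bar u\le\tfrac74(n-1)+C\epsilon^2 .
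\]
For small $\delta_0$ the first quantity exceeds the second. Thus $\bar u$ is a supersolution of the whole boundary value problem.

\medskip\noindent{\it Existence.} Truncate the manifold at a large sphere and impose $u=1$ there. Add a large multiple of $u$ to both sides of (\ref{lich}), and iterate from $u=1$, evaluating the non-linear terms and the right side of (\ref{bc}) on the previous iterate. The coefficient in (\ref{bc}) is positive, so the maximum principle shows that the iterates increase and stay below $\bar u$. They converge to a solution of the truncated problem.

Local elliptic estimates allow the truncation to be removed along a subsequence. We obtain a solution of (\ref{lich}) and (\ref{bc}) with
\begin{equation}
1\le u\le\bar u .
\end{equation}
It is smooth up to the boundary, since $H(x)$ is a smooth function of $x^2$.

\subsection{State Variables}

At large $r$ we have $0\le u-1\le C\mu r^{-n-1}$ and $L(u-1)=O(r^{-2n})$. Schauder estimates on unit balls then give the required decay of $g$.

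Let $\psi(t)$ be the average of $u-1$ over a large sphere. The $t$-derivative of $r^n(\psi\,\partial_tU-U\partial_t\psi)$ is $r^nU\,L\psi=O(r^{1-n})$, which is integrable in $t$. So this Wronskian has a limit. Integrating once more, and using $\psi/U\to0$, gives
\[
r^{n+1}\psi\to\psi_\infty,\qquad r^{n+1}\partial_t\psi\to-(n+1)\psi_\infty .
\]
By (\ref{v}), $0\le\psi_\infty\le C\mu$.

To leading order, the conformal factor changes $k$ by $4(u-1)/(n-1)$ times the hyperbolic metric. Inserting this in (\ref{CH}) gives
\begin{equation}
M-M_0=\frac a4\lim_{r\to\infty}r^n(\psi\,\partial_tV-V\partial_t\psi)=\frac{n(n+2)}{n-1}\,\psi_\infty\le C\mu .
\end{equation}

Finally, a surface enclosing all the horizons meets every radial ray. Radial projection onto $r=r_+$ does not increase $g_0$-area, and $g\ge g_0$. Hence $S\ge S_0$. With (\ref{mu}) we have proved the following.

\medskip\noindent{\bf Result 3.} {\it For all $R$, $N$, $q$ satisfying (\ref{range}), there is a smooth solution of the constraints with $N+1$ horizons for which}
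\begin{equation}
Q=Q_0+q,\qquad S\ge S_0,\qquad 0\le M-M_0\le Cq\left[\frac{Q_0+q}{R^{n-1}}+R\left(\frac qN\right)^{1/n}\right].
\label{main}
\end{equation}
The first term corresponds to the Coulomb energy of the shell of holes. The second corresponds to their self-energies, weighted by the AdS redshift factor.

\subsection{Gibbs Free Energy}

Let $F_0=M_0-TS_0-\Phi Q_0$. For any $T\ge0$, (\ref{main}) gives
\begin{equation}
F-F_0\le-q\left[\Phi-\frac{C(Q_0+q)}{R^{n-1}}-CR\left(\frac qN\right)^{1/n}\right].
\label{gain}
\end{equation}
We use this in three ways.

First take $Q_0=0$, $R=N^{1/(2n-1)}$ and $q=\kappa R^{n-1}$, with $\kappa>0$ so small that $C(\kappa+\kappa^{1/n})\le\Phi/2$. Then (\ref{range}) holds for large $N$, and
\[
F-F_0\le-\tfrac12\kappa\Phi\,N^{(n-1)/(2n-1)} .
\]

Next take the background to be an equilibrium black hole at $(T,\Phi)$. Fix $R\ge R_0$ with $CQ_0R^{1-n}<\Phi/2$, and fix $N\ge R^n$. The bracket in (\ref{gain}) is then positive for all small $q$. As $q\to0$, the forms $\alpha_i$ and the function $\bar u-1$ tend to zero away from the points $p_i$. By elliptic estimates the data converge smoothly there to $(g_0,\alpha_0)$.

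Last, take $Q_0=0$ and fix $q$. In (\ref{main}), let $N\to\infty$ and then $R\to\infty$. This gives $M\to M_0$.

\medskip\noindent{\bf Result 4.} {\it Let $D\ge4$ and $0<b<\infty$.

(i) For every $T\ge0$ and $\Phi\ne0$, $F$ is unbounded below. Its infimum $F_N$ over states with at most $N$ horizons satisfies
\[
F_N\le-c\,N^{(D-3)/(2D-5)}
\]
for some $c>0$ and all large $N$. No BIAdS black hole, extreme or not, is globally stable, and neither is thermal AdS space.

(ii) Every non-extreme charged BIAdS black hole is a limit of states with strictly lower free energy at its own temperature and potential, whatever the sign of $C_\Phi$. The convergence is smooth on compact sets avoiding finitely many points, and $M$ and $Q$ converge.

(iii) For any $Q$ and $S_0>0$, there are states with charge $Q$ and entropy at least $S_0$ whose mass is arbitrarily close to that of the Schwarzschild-AdS black hole with entropy $S_0$.}

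\subsection{Lower bounds in $D=4$}

This subsection, and no other, relies on the Penrose inequality in the recent preprint \cite{penrose}. Its time-symmetric version applies to one-ended asymptotically hyperbolic three-manifolds with ${\cal R}_g\ge-6$, a compact minimal boundary, metric decay of order greater than $3/2$, and $V({\cal R}_g+6)$ integrable. It states that
\begin{equation}
M\ge\tfrac12\left(r_A+r_A^3\right),\qquad 4\pi r_A^2=A .
\label{pen}
\end{equation}
The states of section 5.1 satisfy these hypotheses.

By (\ref{pen}), Result 4(iii) is sharp. It follows that for every $Q$ and every $T\geq0$,
\begin{equation}
\inf_{\text{charge }Q}\,(M-TS)=\inf_{r>0}\left[\tfrac12(r+r^3)-\pi Tr^2\right].
\end{equation}
So the infimum of the canonical free energy over these states does not depend on the charge. It equals the neutral free energy of Hawking and Page.

We can also bound $F_N$ from below, by the stability argument of \cite{gib}. Large spheres are mean convex and the boundary is minimal, so the area $A$ is attained by a smooth stable minimal surface $\Sigma$. Each component of $\Sigma$ encloses at least one horizon, so there are at most $N$ components. The second variation with test function $1$, the Gauss equation and the Gauss-Bonnet theorem give $\frac12\int_\Sigma{\cal R}_g\le4\pi N$.

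Now use (\ref{con}), the inequality $H(x)\ge bx-b^2$, and $\int_\Sigma|\alpha|_g\ge4\pi|Q|$. This yields
\[
2b|Q|\le N+(3+2b^2)\,r_A^2 .
\]
In $F$, the cubic term of (\ref{pen}) dominates all terms proportional to $r_A^2$. Hence, for large $N$,
\begin{equation}
-\frac{\Phi N}{2b}-C(T,\Phi,b)\le F_N\le-c\,N^{1/3}.
\label{two}
\end{equation}
The lower bound holds for every $N$. The free energy can therefore diverge only if the number of horizons does.

\section{Conclusions}

The spherical phase diagram at fixed potential is governed by the sign (\ref{key}) and by the non-zero limit (\ref{Fg}). In $D=4$ they give a first order line between the geon and the large black hole, which accounts for the energy gap of \cite{source}. In $D\ge5$ a regular small black hole takes the place of the geon, and the line ends at a critical point.

Without symmetry, charge can be moved towards the boundary on many small black holes at a vanishing cost per unit charge. The classical free energy then has no minimum at any $\Phi\ne0$. The estimates of section 5 use only that $H$ is convex, smooth in $x^2$, and satisfies $H(0)=0$ and $H'\le\min(b,x)$. Results 3 and 4 therefore extend to other theories with a limiting electric field.

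The states we constructed are initial data, not stationary solutions. They contain new horizons, so they do not imply a growing mode of the linearized equations. They also involve very small charges and horizons. In a quantum theory, charge quantization and the string or Planck length would limit the construction, so its fate depends on the ultraviolet completion.

Two questions remain open. One is the true growth rate of $F_N$ between the bounds (\ref{two}). The other is whether the infimum at fixed $N$ is approached by a static arrangement of black holes and geons.

\end{document}
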